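\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{Disorder restores the law of large numbers: self-consistent transfer operators for heterogeneous populations of piecewise expanding maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study mean-field coupled piecewise expanding interval maps whose critical values are moved by the mean field. A single map of this kind typically has no linear response, and for identical maps the equilibrium theory of self-consistent transfer operators can fail at arbitrarily weak coupling. We show that the theory is restored when a parameter of the maps is spread across the population with a density of bounded variation. The response of the population is then continuously differentiable and has exponentially fading memory. We obtain a criterion for stability and instability of equilibria at any coupling strength, and global convergence to equilibrium, with linear response, at weak coupling. At coupling strength $\delta$ a spread of size $e^{-c/|\delta|}$ is enough, and in general this scale is optimal. For $N$ globally coupled tent maps with distributed slopes we deduce the law of large numbers uniformly in time, with mean square deviation $O((\log N)^2/N)$.
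\end{abstract}

\tableofcontents

\section{Introduction}

When many chaotic maps interact through an average, one expects this average to settle as the number $N$ of maps grows. Kaneko \cite{Kan} found numerically that it often does not: the mean square deviation of the mean field stops decreasing with $N$. He called this a \emph{violation of the law of large numbers}. In the thermodynamic limit the distribution of the units evolves under a nonlinear operator, the \emph{self-consistent transfer operator} (STO), and the violation means that its orbits do not converge to a fixed point \cite{PK}. See \cite{Tan} for a survey.

At weak coupling, convergence to a unique equilibrium is known for several classes of maps: see \cite{K00,ST,G} for smooth expanding maps, \cite{MPT} for heterogeneous networks of such maps, \cite{BLS} for Anosov diffeomorphisms and \cite{BK} for intermittent maps with full branches. For smooth expanding maps, finite systems are also known to follow the limit for all times \cite{ETT}. At stronger coupling, bifurcations are described in \cite{BKZ,BL}, and Castorrini, Galatolo and Tanzi \cite{CGT} derive local exponential convergence from the spectrum of the differential of the STO. They point to dynamics with discontinuities as one of the next steps.

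This step meets a real obstruction. The results above rest on a Lipschitz or differentiable response of each unit to the mean field. For piecewise expanding maps such a response fails under typical perturbations \cite{Bal07,BS,dLS}, and the failure is visible in the coupled system. S\'elley \cite{Sel} constructed a self-consistent $\beta$-map with several equilibria at every positive coupling strength. For identical tent maps, heuristic and numerical work finds persistent oscillations of the mean field at arbitrarily weak coupling \cite{EP,NK}. Keller \cite{K00} proved the law of large numbers for the special tent maps whose turning point is eventually mapped to a fixed point.

The units of a real population are never identical, and it has long been suggested that this matters. Shibata and Kaneko \cite{SK} observed that a spread of parameters makes the collective motion more regular. Wormell and Gottwald \cite{WG18,WG19} argued, heuristically and numerically, that a smooth distribution of parameters gives linear response to macroscopic observables even when the individual units lack it. They proposed this as a reason for the success of response theory in high-dimensional systems. If there is no coupling and the perturbation just shifts the parameter, their claim amounts to the smoothness of a convolution. With coupling, the field depends on time and no shift of the parameter can imitate it. We know of no earlier proof in this case. Here we give one for piecewise expanding maps.

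\medskip
\textbf{Overview and main results}: Our guiding example is the system of globally coupled tent maps
\begin{equation}\label{model}
x_i(n+1)=1-a_i|x_i(n)|+\delta\, m_N(n),\qquad m_N(n)=\frac1N\sum_{j=1}^N a_j|x_j(n)|,
\end{equation}
with slopes $a_i$ in a compact interval $A\subset(\sqrt2,2)$.\footnote{This is Kaneko's diffusive coupling $x_i\mapsto(1-\epsilon)f_i(x_i)+\frac\epsilon N\sum_jf_j(x_j)$ of the maps $f_i(x)=1-s_i|x|$, with $a_i=(1-\epsilon)s_i$ and $\delta=-\epsilon/(1-\epsilon)$.} The slopes are fixed once and for all, and there is no noise in the dynamics. Suppose that they are drawn independently from a density $\rho$ of bounded variation, or placed at its quantiles. We prove the following (Theorems \ref{weak} and \ref{lln}).

\begin{center}
\emph{If $|\delta|\log(1+\|\rho\|_{BV})$ is below a constant depending only on $A$, then the STO has a unique equilibrium, which attracts all absolutely continuous states, and the mean square deviation of $m_N$ along almost every orbit is $O((\log N)^2/N)$.}
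\end{center}

For independent slopes the last bound holds on average over the sample. No Markov or arithmetic condition is imposed on the slopes. If $\rho$ is uniform on an interval of length $\sigma$, the hypothesis reads $\sigma\ge e^{-c/|\delta|}$, so an exponentially small amount of disorder is enough.

The central result is Theorem \ref{diff}, which concerns general families of piecewise expanding maps, with corners or jumps. It says that the state of the population is a continuously differentiable function of the past values of the field, with partial derivatives that decay exponentially with the delay. From it we obtain the counterpart of the criterion of \cite{CGT} for such maps, together with a converse and a linear response formula (Theorem \ref{strong}). These hold at any coupling strength. In Section \ref{sec:app} we apply the theory to arbitrary mixing maps of slope larger than $2$ and to tent maps. We also show that the equilibrium of \eqref{model} does lose stability at a finite coupling, and that the scale $e^{-c/|\delta|}$ cannot be improved in general.

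The mechanism is as follows. Differentiating the transfer operator with respect to the field produces Dirac masses on the critical orbits. A Dirac mass does not mix, and this is why a single map has no response. Across the population, however, these masses lie on curves parametrized by $a$, which the dynamics stretches and equidistributes.

Equidistribution of critical orbits in parameter space is a known technique for autonomous families. We borrow it from Schnellmann \cite{Sch11,Sch15}, with the transversality condition used in \cite{Tsu,BS}. Since the field is the unknown of our problem, we need an exponential rate which is uniform over all time-dependent fields. The idea that response is governed by the mixing of singularity sets appears, for two-dimensional maps, in \cite{W,Can}. Stability criteria of the form we prove were derived formally in \cite{TKP,OSBA}.

We do not treat smooth unimodal maps, which are the subject of \cite{SK,WG19}. There, a set of parameters of positive measure has attracting cycles, so a population need not converge even without coupling. We also do not know whether the factor $(\log N)^2$ can be removed.

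\section{The differential of the self-consistent transfer operator of a disordered population}\label{sec:gen}

Let $I$ and $A$ be compact intervals and let $U\subset\mathbb R^p$ be an open ball. Let $\cC$ be a set of $\ell$ interior points of $I$, called \emph{critical points}. The components of $I\setminus\cC$ are the \emph{cells}. A unit with parameter $a\in A$, exposed to the field $u\in U$, evolves under a map $T_{a,u}:I\to I$ which is smooth on each cell. For definiteness we take it right continuous on $\cC$. Its transfer operator is $L_{a,u}$. Functions on $I$ or $A$ are extended by zero, and $\|f\|_{BV}=\|f\|_1+\Var f$. The norm $\|\cdot\|_{\Lip}$ is the supremum plus the Lipschitz constant.

The disorder is a probability density $\rho\in BV$ on $A$. A \emph{state} is a measurable family $g=(g_a)_{a\in A}$ of probability densities on $I$. Two states are identified if they agree for $\rho$-almost every $a$. We write
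\[
\langle\psi,g\rangle=\iint\psi(a,x)g_a(x)\rho(a)\,dx\,da,
\]
and define $\|g\|_1$ and $\|g\|_{BV}$ as the $\rho$-averages of $\|g_a\|_1$ and $\|g_a\|_{BV}$. Fix a Lipschitz function $\phi:A\times I\to\mathbb R^p$, a coupling strength $\delta\in\mathbb R$ and an external field $\tau\in\mathbb R^p$. The STO is
\begin{equation}\label{sto}
(\cL g)_a=L_{a,u(g)}\,g_a,\qquad u(g)=\tau+\delta\langle\phi,g\rangle .
\end{equation}
It is defined whenever $u(g)\in U$.

Given fields $u_0,u_1,\dots\in U$, a point $c\in\cC$ and a side $\pm$, the associated \emph{critical orbit} is
\[
\xi_1(a)=T_{a,u_0}(c^\pm),\qquad \xi_{n+1}(a)=T_{a,u_n}(\xi_n(a)).
\]
It has a \emph{connection} of length $n$ at $a$ if $n$ is the first index with $\xi_n(a)\in\cC$. As long as $\xi_1,\dots,\xi_{n-1}\notin\cC$, the function $\xi_n$ is smooth near $a$. We then write $\xi_n'=d\xi_n/da$ and $D_n=\prod_{k=1}^{n-1}T'_{a,u_k}(\xi_k)$.

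\paragraph{Standing assumptions on $T_{a,u}$.}
In (b)--(d) the constants are uniform over $a\in A$, over all sequences of fields in $U$ and over all critical orbits.
\begin{description}
\item[(a)] (\textit{Piecewise expansion}) For each cell $P$, the function $(a,u,x)\mapsto T_{a,u}(x)$ has a $C^3$ extension to $A\times\overline U\times\overline P$ with values in the interior of $I$, and $1<\lambda\le|T'_{a,u}|\le\Lambda$.
\item[(b)] (\textit{Sequential loss of memory}) There is $\theta\in(0,1)$ such that, for $f\in BV$ supported in $I$,
\[
\|L_{a,u_{n-1}}\cdots L_{a,u_0}f\|_{BV}\le C\theta^n\|f\|_{BV}+C\Big|\int f\Big|.
\]
\item[(c)] (\textit{No short connections}) There are $q\ge1$ and $\kappa>0$ such that $\lambda^q>2$ and $\operatorname{dist}(\xi_k,\cC)\ge\kappa$ for $1\le k<q$.
\item[(d)] (\textit{Transversality}) If $n\ge q$ and $\xi_1,\dots,\xi_{n-1}\notin\cC$, then $|\xi_n'|\ge\kappa|D_n|$.
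\end{description}
Assumption (d) says that the disorder really moves the critical orbits. Nothing of this kind is required of the dependence on $u$. The assumptions are verified for concrete families in Section \ref{sec:ex}.

We fix a $C^2$ probability density $g^\circ$ which vanishes near $\partial I$. In Sections \ref{sec:equi} and \ref{sec:diff}, the positive constants $C,Q,\gamma$ may change from line to line. They depend only on the family of maps, and in particular not on $\rho$.

\subsection{Equidistribution of the critical orbits across the population}\label{sec:equi}

Fix a sequence of fields and a critical orbit. Let $\cA_n$ be the set of components of $\{a\in\operatorname{int}A:\xi_1(a),\dots,\xi_{n-1}(a)\notin\cC\}$. For $n\ge q$ and $\omega\in\cA_n$, let $f_\omega$ be the density of the image under $\xi_n$ of Lebesgue measure on $\omega$.

\begin{lemma}\label{growth}
There are at most $(\ell+1)^n$ parameters in $\operatorname{int}A$ with a connection of length at most $n$. For $n\ge q$, every $\omega\in\cA_n$ has $|\omega|\le C\lambda^{-n}$, and
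\[
\sum_{\omega\in\cA_n}\|f_\omega\|_{BV}\le C .
\]
\end{lemma}

\begin{proof}
By (c) there are no connections of length less than $q$. For $n\ge q$, assumption (d) makes $\xi_n$ strictly monotone on each $\omega\in\cA_n$. Hence $\omega$ splits into at most $\ell+1$ elements of $\cA_{n+1}$, and $|\omega|\le C\lambda^{-n}$. This gives the first two claims.

By the chain rule,
\begin{equation}\label{chain}
\xi_{k+1}'=T'_{a,u_k}(\xi_k)\,\xi_k'+O(1),\qquad
\xi_{k+1}''=T'_{a,u_k}(\xi_k)\,\xi_k''+O(1+|\xi_k'|^2).
\end{equation}
Since $|D_k|\le\lambda^{k-n}|D_n|$ for $k\le n$, summing these recursions gives $|\xi_n'|\le C|D_n|$ and $|\xi_n''|\le CD_n^2$. By (d), $|\xi_n''|\le C|\xi_n'|^2$. On $\xi_n(\omega)$ we have $f_\omega=|\xi_n'|^{-1}\circ\xi_n^{-1}$, so $|f_\omega'|\le Cf_\omega$ there. Setting $z_\omega=\sup f_\omega$, we get
\[
\|f_\omega\|_{BV}\le Cz_\omega,\qquad z_\omega\le C|\omega|/|\xi_n(\omega)| .
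\]
It remains to bound $Z_n=\sum_{\omega\in\cA_n}z_\omega$. The first claim does so for $n$ in any bounded range.

Fix $\lambda_1\in(2,\lambda^q)$. For $n$ large, \eqref{chain} and (d) give $|\xi_{n+q}'|\ge\lambda_1|\xi_n'|$, and $|\xi_k'|\le C|\xi_n'|$ for $n\le k\le n+q$. Call $\omega\in\cA_n$ \emph{short} if $|\xi_n(\omega)|\le\eta$, where $\eta$ is a small constant.

A short $\omega$ contains at most two elements of $\cA_{n+q}$. Indeed, let $k\in[n,n+q)$ be the first time, if any, at which $\xi_k(\omega)$ meets $\cC$. This interval has length at most $C\eta$, so it contains a single critical point $c$, attained at a single parameter. For the other $a\in\omega$, the next $q-1$ points of the orbit follow a critical orbit of $c$ for the shifted fields, within distance $C\eta<\kappa$. By (c) they avoid $\cC$.

So the elements of $\cA_{n+q}$ inside a short $\omega$ contribute at most $2z_\omega/\lambda_1$ to $Z_{n+q}$. Those inside any other $\omega$ contribute at most $(\ell+1)^qz_\omega\le C|\omega|/\eta$. Therefore $Z_{n+q}\le(2/\lambda_1)Z_n+C$, and $Z_n$ is bounded.
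\end{proof}

The next lemma says that, after averaging over $a$, a critical orbit behaves like an orbit with a smoothly distributed initial condition.

\begin{lemma}\label{equi}
Let $\psi$ be Lipschitz on $A\times I$ and put
\[
R_n(a)=\int\psi(a,x)\,L_{a,u_{n-1}}\cdots L_{a,u_0}g^\circ(x)\,dx .
\]
For every $\chi\in BV$, every sequence of fields and every critical orbit,
\[
\Big|\int_A\chi(a)\big[\psi(a,\xi_n(a))-R_n(a)\big]da\Big|\le Ce^{-\gamma n}\|\chi\|_{BV}\|\psi\|_{\Lip}.
\]
\end{lemma}

\begin{proof}
We may assume that $\|\psi\|_{\Lip}\le1$ and that $n$ is large. Write $n=k+l$ with $l=\lfloor\eta n\rfloor$, where $\eta>0$ is so small that $\varepsilon=\Lambda^l\lambda^{-k}$ decays exponentially in $n$. Put
\[
S_{a,i}=T_{a,u_{k+i-1}}\circ\dots\circ T_{a,u_k},\qquad J(a,f)=\int\psi(a,S_{a,l}y)f(y)\,dy .
\]
Fix $\omega\in\cA_k$ and $a_\omega\in\omega$. We freeze the parameter at $a_\omega$ during the last $l$ steps. Since $|\omega|\le C\lambda^{-k}$, for all $a\in\omega$ we have
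\[
|\psi(a,S_{a,l}y)-\psi(a_\omega,S_{a_\omega,l}y)|\le C\varepsilon ,
\]
unless $S_{a_\omega,i}y$ is within $C\varepsilon$ of $\cC$ for some $0\le i<l$. The $BV$ norm dominates the supremum norm. So by (b), the integral of a function $f\ge0$ over the set of these exceptional $y$ is at most $Cl\varepsilon\|f\|_{BV}$. Taking $f=f_\omega$ and $f=g^\circ$, we obtain
\begin{align*}
\int_\omega\psi(a,\xi_n(a))\,da&=J(a_\omega,f_\omega)+O(l\varepsilon\|f_\omega\|_{BV}),\\
J(a,g^\circ)&=J(a_\omega,g^\circ)+O(l\varepsilon)\qquad(a\in\omega).
\end{align*}
Using (b) again,
\[
J(a_\omega,f_\omega)=|\omega|J(a_\omega,g^\circ)+O(\theta^l\|f_\omega\|_{BV}),\qquad R_n(a)=J(a,g^\circ)+O(\theta^l).
\]
Since $|\omega|\le\|f_\omega\|_{BV}$, these four estimates give
\[
\Big|\int_\omega[\psi(a,\xi_n(a))-R_n(a)]\,da\Big|\le C(l\varepsilon+\theta^l)\|f_\omega\|_{BV}.
\]
Replacing $\chi$ on each $\omega$ by its mean costs at most $C\lambda^{-k}\Var\chi$ in total. We conclude by summing over $\omega$ and applying Lemma \ref{growth}.
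\end{proof}

\subsection{Differentiability of the response}\label{sec:diff}

Let $T^P$ be the extension of $T_{a,u}$ to the closure of the cell $P$. For $f\in BV$ and $v\in\mathbb R^p$, define the signed measure
\[
\partial L_{a,u}(v)f=-\sum_P(T^P)_*D\Big(1_Pf\,\frac{\partial_uT^P\cdot v}{(T^P)'}\Big),
\]
where $D$ is the distributional derivative. It has total mass zero and total variation at most $C|v|\|f\|_{BV}$. Its integral against a $C^1$ function $\Psi$ is
\begin{equation}\label{test}
\int\Psi'(T_{a,u}x)\,(\partial_uT_{a,u}(x)\cdot v)\,f(x)\,dx=\frac{d}{ds}\Big|_{s=0}\int\Psi\,L_{a,u+sv}f .
\end{equation}
Consequently
\begin{equation}\label{ftc}
L_{a,u+v}f-L_{a,u}f=\int_0^1\partial L_{a,u+sv}(v)f\,ds .
\end{equation}
This is an identity between finite measures, so it may be tested against any bounded Borel function. The same computation applies to the variable $a$, and gives
\begin{equation}\label{close}
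\|(L_{a,u}-L_{a',u'})f\|_1\le C(|a-a'|+|u-u'|)\|f\|_{BV}.
\end{equation}

A \emph{past} is a sequence $\bu=(u_1,u_2,\dots)\in U^{\mathbb N}$, where $u_k$ is the field $k$ steps ago. By (b), the limit
\[
h_a(\bu)=\lim_{j\to\infty}L_{a,u_1}\cdots L_{a,u_j}g^\circ
\]
exists in $BV$, is uniformly bounded there, and is approached at the uniform rate $C\theta^j$. For Lipschitz $\psi$, the \emph{response} of the population is $F^\psi(\bu)=\langle\psi,h(\bu)\rangle$.

\begin{theorem}\label{diff}
Assume (a)--(d). For each $n\ge0$, the function $F^\psi$ is differentiable in the variable $u_{n+1}$, with partial derivative
\begin{equation}\label{kernel}
K_n^\psi(\bu)v=\int_A\Big(\int\psi\big(a,T_{a,u_1}\circ\dots\circ T_{a,u_n}(y)\big)\,d\nu_a(y)\Big)\rho(a)\,da,
\end{equation}
where $\nu_a=\partial L_{a,u_{n+1}}(v)\,h_a(u_{n+2},u_{n+3},\dots)$. The function $K_n^\psi$ is continuous on $U^{\mathbb N}$ for the product topology, and
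\begin{equation}\label{decay}
|K_n^\psi(\bu)|\le C\|\psi\|_{\Lip}\min\{1,\|\rho\|_{BV}e^{-\gamma n}\}.
\end{equation}
\end{theorem}

\begin{proof}
Define $K_n^\psi$ by \eqref{kernel}. By \eqref{ftc} and Fubini's theorem, it is the partial derivative of $F^\psi$ as soon as it is continuous. So we must prove continuity and \eqref{decay}. Let $|v|\le1$ and $\|\psi\|_{\Lip}\le1$. The bound $|K_n^\psi|\le C$ follows from the bound on the total variation of $\nu_a$.

\emph{Step 1: truncation of the past.} Replace $h_a(u_{n+2},\dots)$ by its $j$-th approximation. This changes \eqref{kernel} by at most $C\theta^j$. We keep the name $\nu_a$ for the resulting measure. List the maps now involved in chronological order as $T_0,\dots,T_{j+n}$, with transfer operators $L_0,\dots,L_{j+n}$. The one that is differentiated is $T_j$. Put
\[
\Phi_i=T_{i-1}\circ\dots\circ T_0,\qquad \Psi_a=\psi(a,\cdot)\circ T_{j+n}\circ\dots\circ T_{j+1}.
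\]
Let $\cE_m$ be the set consisting of the endpoints of $A$ and of the parameters for which some critical orbit, started at a time $i\ge0$, meets $\cC$ again at a time not exceeding $m$. By Lemma \ref{growth}, $\cE_m$ has at most $Q^{m+1}$ points.

\emph{Step 2: the atoms.} For $\Psi\in C^1$, formula \eqref{test} and a change of variables give
\[
\int\Psi\,d\nu_a=\int_I(\Psi\circ\Phi_{j+1})'\,Y\,dx,\qquad Y=g^\circ\,\frac{(\partial_uT_j\cdot v)\circ\Phi_j}{\Phi_{j+1}'} .
\]
Here and below, derivatives in $x$ are taken separately on each of the at most $(\ell+1)^{j+1}$ intervals on which the itinerary up to time $j$ is constant. We integrate by parts on these intervals. There is no contribution from $\partial I$, where $g^\circ$ vanishes.

Let $a\notin\cE_j$. Each of the other endpoints $x$ has exactly one time $i\le j$ with $\Phi_i(x)=c\in\cC$. We label the one-sided endpoints by
\[
\alpha=(i,\ c^\pm,\ \text{the cells visited by $x$ before time $i$}).
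\]
There are at most $Q^{j+1}$ labels, and each belongs to at most one point $x_\alpha(a)$. Let $\beta_\alpha(a)$ be the corresponding one-sided value of $Y$, with the sign given by the integration by parts. Put $\beta_\alpha(a)=0$ if there is no such point. Let $\xi^\alpha$ be the critical orbit of $c^\pm$ started at time $i=i(\alpha)$. Then
\begin{equation}\label{decomp}
\int\Psi\,d\nu_a=-\int_I(\Psi\circ\Phi_{j+1})\,Y'\,dx+\sum_\alpha\beta_\alpha(a)\,\Psi\big(\xi^\alpha_{j+1-i}(a)\big).
\end{equation}
Both sides are given by finite measures, so \eqref{decomp} holds for all bounded Borel $\Psi$.

\emph{Step 3: regularity of the weights.} We claim that $\|\beta_\alpha\|_{BV}\le Q^{j+1}$. If $x_\alpha(a)$ exists in the interior of $I$, then by the implicit function theorem it persists for nearby parameters and is smooth in $a$.

Conversely, suppose that $x_\alpha(a_k)$ exists along a sequence $a_k\to a\notin\cE_j$, and let $x$ be a limit point. Under the prescribed branches, $x$ travels through the closures of the prescribed cells and arrives at $c$. It cannot meet $\cC$ on the way, since this would create a connection. So either $x=x_\alpha(a)$ is an interior point of $I$, or $x\in\partial I$. In the second case $g^\circ$ vanishes near $x$.

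It follows that $\beta_\alpha$ is $C^1$ on $A\setminus\cE_j$. By the chain rule, $|\beta_\alpha|+|\beta_\alpha'|\le Q^{j+1}$ there. The bound on the cardinality of $\cE_j$ proves the claim.

\emph{Step 4: decay.} Let $R(a)=\int\Psi_ag^\circ$. Since $\nu_a$ has mass zero, we may apply \eqref{decomp} to $\Psi=\Psi_a-R(a)$.

By (a) and the chain rule, $\|Y'\|_{BV}\le Q^{j+1}$. By (b), the same kind of bound holds for $f=L_j\cdots L_0Y'$. The integral in \eqref{decomp} equals
\[
\int(\Psi_a-R(a))f=\int\psi(a,\cdot)\,L_{j+n}\cdots L_{j+1}\Big(f-g^\circ\!\int f\Big)=O(Q^{j+1}\theta^n).
\]
After integration in $a$, the term with label $\alpha$ becomes
\[
\int_A\rho(a)\beta_\alpha(a)\big[\psi(a,\xi^\alpha_{n'}(a))-R(a)\big]da,\qquad n'=n+j+1-i>n .
\]
By (b), $R(a)$ differs by $O(\theta^n)$ from the function $R_{n'}(a)$ of Lemma \ref{equi} for the fields starting at time $i$. That lemma, with $\chi=\rho\beta_\alpha$, bounds the term by $Q^{j+1}\|\rho\|_{BV}e^{-\gamma n}$. Summing over the labels and recalling Step 1, we get, for every $j$,
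\[
|K_n^\psi(\bu)v|\le C\theta^j+Q^{j+1}\|\rho\|_{BV}e^{-\gamma n}.
\]
Take $j=\lfloor\eta n\rfloor$ with $\eta$ small. Since $\|\rho\|_{BV}\ge1$, this proves \eqref{decay}.

\emph{Step 5: continuity.} Fix $j$, $n$, the fields, and a parameter $a\notin\cE_{j+n}$. The argument of Step 3, with the fields varied in place of $a$, shows that $\beta_\alpha(a)$ and $\xi^\alpha_{n'}(a)$ are continuous at the given fields. The integral in \eqref{decomp}, with $\Psi=\Psi_a$, is also continuous there. This follows by dominated convergence, because the orbit of almost every $x$ avoids $\cC$. Since $\cE_{j+n}$ is finite, dominated convergence in $a$ shows that the truncated version of \eqref{kernel} is continuous. By Step 1, $K_n^\psi$ is a uniform limit of these functions.
\end{proof}

Changing one coordinate of a past at a time, we deduce that
\begin{equation}\label{mvt}
F^\psi(\bu')-F^\psi(\bu)=\sum_{n\ge0}\int_0^1K_n^\psi(\bu^{n,s})(u'_{n+1}-u_{n+1})\,ds .
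\end{equation}
Here $\bu^{n,s}=(u_1',\dots,u_n',u_{n+1}+s(u'_{n+1}-u_{n+1}),u_{n+2},\dots)$. We write $F=F^\phi$, applying the theorem to each component of $\phi$. By \eqref{decay},
\begin{equation}\label{lip}
|F(\bu')-F(\bu)|\le\sum_{n\ge0}w_n|u'_{n+1}-u_{n+1}|,\qquad \sum_{n\ge0}w_n\le C\log(1+\|\rho\|_{BV}),
\end{equation}
where $w_n=C\min\{1,\|\rho\|_{BV}e^{-\gamma n}\}$ and $C$ now depends also on $\phi$. From here on $\gamma$ is fixed, and other constants may depend on $\rho$ unless we say otherwise.

\subsection{Stability of equilibria at arbitrary coupling}

By (b), each $T_{a,u}$ has a unique invariant probability density. So the fixed points of $\cL$ are the states $h=h(\bu_*)$, where $\bu_*=(u_*,u_*,\dots)$ and
\begin{equation}\label{fix}
u_*=\tau+\delta F(\bu_*).
\end{equation}
We first reduce the dynamics to an equation for the field.

\begin{lemma}\label{reduce}
Let $h$ be a fixed point with field $u_*$, and let $g^n=\cL^ng$ be an orbit with fields $u_n=u(g^n)$. Put $u_n=u_*$ for $n<0$, and $v_n=u_n-u_*$. As long as the orbit is defined,
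\begin{align}
v_n&=\delta\big[F(u_{n-1},u_{n-2},\dots)-F(\bu_*)\big]+r_n,\qquad |r_n|\le Cd_n,\label{field}\\
\|g^n-h\|_1&\le d_n+C\sum_{i<n}\theta^{(n-i)/2}|v_i|^{1/2},\label{dens}
\end{align}
where $d_n\to0$ and $d_n\le C\theta^{n/2}\|g-h\|_1^{1/2}\|g-h\|_{BV}^{1/2}$.
\end{lemma}

\begin{proof}
Omitting $a$ from the notation, we have
\[
g^n=h(u_{n-1},u_{n-2},\dots)+L_{u_{n-1}}\cdots L_{u_0}(g-h).
\]
Let $d_n$ be the $\|\cdot\|_1$ norm of the last term. This gives \eqref{field}. For each $a$, the $L^1$ norm of that term is at most $\|g_a-h_a\|_1$. By (b) it is also at most $C\theta^n\|g_a-h_a\|_{BV}$. The geometric mean of the two bounds and the Cauchy--Schwarz inequality give the estimate for $d_n$. The density of $BV$ in $L^1$ and dominated convergence give $d_n\to0$ for every state.

Finally,
\[
h(u_{n-1},u_{n-2},\dots)-h=\sum_{i=0}^{n-1}L_{u_{n-1}}\cdots L_{u_{i+1}}(L_{u_i}-L_{u_*})h .
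\]
The $i$-th term has norm at most $C|v_i|$ by \eqref{close}, and at most $C\theta^{n-i}$ by (b). The geometric mean of these bounds gives \eqref{dens}.
\end{proof}

For a fixed point $h$, define
\[
\widehat K^\psi(z)=\sum_{n\ge0}z^{n+1}K_n^\psi(\bu_*),\qquad \widehat K=\widehat K^\phi,\qquad \Delta(z)=\det\big(\Id-\delta\widehat K(z)\big).
\]
By Theorem \ref{diff}, these functions are holomorphic in the disc $|z|<e^\gamma$.

\begin{theorem}\label{strong}
Assume (a)--(d). Let $\delta$ and $\tau$ be arbitrary, and let $h$ be a fixed point of $\cL$.
\begin{enumerate}
\item If $\Delta$ has no zeros in $\{|z|\le1\}$, then $h$ is exponentially stable. More precisely, there is $\gamma'>0$ such that, for every $B$, all states $g$ with $\|g\|_{BV}\le B$ and $\|g-h\|_1$ small enough satisfy
\[
\|\cL^ng-h\|_1\le C_Be^{-\gamma'n}\|g-h\|_1^{1/4}\qquad(n\ge0).
\]
\item If $\Delta$ has a zero in $\{|z|<1\}$, then $h$ is unstable. More precisely, there is a backward orbit $(g^n)_{n\le0}$, bounded in $BV$, with $g^0\ne h$ and $\|g^n-h\|_1\to0$ as $n\to-\infty$.
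\item If $\Delta(1)\ne0$, then $h$ lies on a locally unique branch of fixed points parametrized by $(\tau,\delta)$. Along this branch $\langle\psi,h\rangle$ is $C^1$ for every Lipschitz $\psi$, and
\[
\partial_\tau\langle\psi,h\rangle=\widehat K^\psi(1)\big(\Id-\delta\widehat K(1)\big)^{-1}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Write $K_n=K_n^\phi(\bu_*)$. For $\bv=(v_1,v_2,\dots)$ with $\sup_k|v_k|\le\eta$ small, let
\[
\cN(\bv)=\delta\Big[F(\bu_*+\bv)-F(\bu_*)-\sum_{n\ge0}K_nv_{n+1}\Big].
\]
Each $K_n^\phi$ is continuous, and these functions are uniformly $O(e^{-\gamma n})$. Therefore \eqref{mvt} gives, for two such sequences,
\begin{equation}\label{rem}
|\cN(\bv)-\cN(\bv')|\le\epsilon(\eta)\sum_{n\ge0}e^{-\gamma n/2}|v_{n+1}-v'_{n+1}|,
\end{equation}
where $\epsilon(\eta)\to0$ as $\eta\to0$. With $\cN_n(v)=\cN(v_{n-1},v_{n-2},\dots)$, equation \eqref{field} becomes
\begin{equation}\label{volt}
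v_n-\delta\sum_{i\ge0}K_iv_{n-1-i}=\cN_n(v)+r_n .
\end{equation}

(1) The series $(\Id-\delta\widehat K(z))^{-1}=\sum_{k\ge0}G_kz^k$ converges in a disc of radius larger than one. Choose $\gamma_1\in(0,\gamma/2)$ with $e^{-\gamma_1}>\theta^{1/2}$ and $\sum_k|G_k|e^{\gamma_1k}<\infty$. By \eqref{volt},
\[
v_n=\sum_{k=0}^nG_k\big(\cN_{n-k}(v)+r_{n-k}\big).
\]
Let $M_n=\max_{i\le n}e^{\gamma_1i}|v_i|$. As long as $M_{n-1}\le\eta$, \eqref{rem} and Lemma \ref{reduce} give
\[
M_n\le C\epsilon(\eta)M_{n-1}+C_B\|g-h\|_1^{1/2}.
\]
F$\text{ix}$ $\eta$ so that $C\epsilon(\eta)\le1/2$ and the closed $\eta$-ball around $u_*$ lies in $U$. If $\|g-h\|_1$ is small, induction shows that the orbit is defined for all $n$ and that $M_n\le2C_B\|g-h\|_1^{1/2}\le\eta$. Now apply \eqref{dens}.

(2) Let $\Delta(z_0)=0$ with $|z_0|<1$. Since $\Delta(0)=1$, we have $z_0\ne0$, and we can choose $r\in(|z_0|,1)$ such that $\Delta$ has no zeros on $|z|=r$. We work with real sequences $(v_n)_{n\le0}$ and the norm $\sup_nr^n|v_n|$.

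For a suitable $y\in\ker(\Id-\delta\widehat K(z_0))$, the sequence $e_n=\operatorname{Re}(z_0^{-n}y)$ is nonzero, has finite norm, and makes the left side of \eqref{volt} vanish. Let $G_k$, $k\in\mathbb Z$, now be the Laurent coefficients of $(\Id-\delta\widehat K)^{-1}$ on $|z|=r$. They are real and $\sum_k|G_k|r^k<\infty$. Hence convolution with $G$, applied to sequences extended by zero to $n>0$, is a bounded right inverse of the left side of \eqref{volt}.

By \eqref{rem}, the map $v\mapsto(\cN_n(v))_{n\le0}$ has Lipschitz constant $C\epsilon(\eta)$ on the $\eta$-ball of our space, and it vanishes at $0$. For small $\eta$, and then small $s\ne0$, the equation $v=se+G*\cN(v)$ therefore has a solution in this ball. It is nonzero and solves \eqref{volt} with $r_n=0$ for $n\le0$.

Put $u_n=u_*+v_n$ and $g^n=h(u_{n-1},u_{n-2},\dots)$. Then $u(g^n)=u_n$, so this is a backward orbit, and it is bounded in $BV$. By \eqref{close}, $\|g^n-h\|_1\le C\sum_{i<n}|v_i|\to0$ as $n\to-\infty$. Some $g^n$ differs from $h$, and we shift time accordingly.

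(3) By \eqref{mvt} and Theorem \ref{diff}, the function $u\mapsto F^\psi(u,u,\dots)$ is $C^1$, with derivative $\widehat K^\psi(1)$ at $u_*$. Apply the implicit function theorem to \eqref{fix}.
\end{proof}

\begin{remark}
As in \cite{CGT}, the formal differential of the STO at $h$ is
\[
d\cL_hg=L_{u_*}g+\partial L_{u_*}(\delta\langle\phi,g\rangle)h .
\]
If $|z|<1$ and $0\neq y\in\ker(\Id-\delta\widehat K(z))$, then $\sum_nz^{n+1}(T_{u_*}^n)_*\partial L_{u_*}(y)h$ is an eigenvector with eigenvalue $1/z$. So Theorem \ref{strong} is a spectral criterion. However, $\partial L_{u_*}(y)h_a$ generally has atoms. It belongs neither to $BV$ nor to $L^1$, and the differentiability assumption of \cite{CGT} fails. Without the average over $a$, the terms of \eqref{kernel} need not tend to zero.
\end{remark}

\subsection{Global convergence to equilibrium at weak coupling}

\begin{theorem}\label{weak}
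Assume (a)--(d), and let $U_0$ be an open ball with closure in $U$. There is $c_0>0$, independent of $\rho$, such that the following holds whenever $\tau\in U_0$ and
\begin{equation}\label{small}
|\delta|\log(1+\|\rho\|_{BV})<c_0 .
\end{equation}
The operator $\cL$ is defined on all states and has exactly one fixed point $h$. Every state $g$ satisfies $\|\cL^ng-h\|_1\to0$, and the convergence is exponential if $\|g\|_{BV}<\infty$. For Lipschitz $\psi$, the average $\langle\psi,h\rangle$ is a $C^1$ function of $(\tau,\delta)$.
\end{theorem}

\begin{proof}
Choose $c_0$ so that \eqref{small} has two consequences. First, the closed ball of radius $|\delta|\sup|\phi|$ around any $\tau\in U_0$ lies in $U$. Second, $|\delta|\sum_nw_n\le1/2$, which is possible by \eqref{lip}. The right side of \eqref{fix} is then a contraction of that ball, so there is exactly one fixed point.

By \eqref{field} and \eqref{lip},
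\[
|v_n|\le|\delta|\sum_{i\ge0}w_i|v_{n-1-i}|+Cd_n .
\]
The sequence $v_n$ is bounded and $d_n\to0$. Hence $\limsup|v_n|\le\frac12\limsup|v_n|$, and $v_n\to0$. Now choose $\gamma_1>0$ with $e^{-\gamma_1}>\theta^{1/2}$ and
\begin{equation}\label{wt}
|\delta|\sum_{i\ge0}w_ie^{\gamma_1(i+1)}\le\frac34 .
\end{equation}
If $\|g\|_{BV}<\infty$, induction gives $|v_n|\le C_ge^{-\gamma_1n}$. In both cases \eqref{dens} transfers the convergence to the densities. Finally $|\delta\widehat K(1)|\le1/2$, so Theorem \ref{strong}(3) applies.
\end{proof}

\section{Application to discontinuous maps and to globally coupled tent maps}\label{sec:app}

\subsection{Two families satisfying the standing assumptions}\label{sec:ex}

We call a map of $I$ \emph{mixing} if its transfer operator satisfies $\|L^nf\|_1\to0$ for every $f\in L^1(I)$ with $\int f=0$.

\begin{proposition}\label{examples}
Assumptions (a)--(d) hold in the following cases, provided $U$ is a small enough ball around $0$.
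\begin{enumerate}
\item $T_{a,u}=T+a+\sum_{k=1}^pu^kX_k$, where $A$ is a small enough interval around $0$. Here $T$ and the $X_k$ have $C^3$ extensions to the closures of the cells, those of $T$ take values in $\operatorname{int}I$, the map $T$ is mixing, and $\inf|T'|>2$.
\item $T_{a,u}(x)=1-(a+u^1)|x|+u^2$, where $A=[a_-,a_+]\subset(\sqrt2,2)$ is arbitrary and $I=[-r,r]$ with $1<r<1/(a_+-1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Assumption (a) holds with $\lambda>2$, and (c) holds with $q=1$. The Lasota--Yorke inequality \cite{LY} holds for one step, with uniform constants and contraction factor $2/\lambda$. Lemma \ref{memory} then gives (b). Since $\partial_aT_{a,u}=1$, we have $\xi_n'/D_n=\sum_{k=1}^n1/D_k$ with $D_1=1$. The modulus of this sum is at least $1-1/(\lambda-1)>0$, which is (d).

(2) The choice of $r$ gives (a), with $\lambda>\sqrt2$. As $\xi_1$ is close to $1$, (c) holds with $q=2$. For $u=0$ every orbit in $I$ enters $[1-a,1]$. On that interval the tent map has an exact invariant measure equivalent to Lebesgue measure, because $a>\sqrt2$ \cite{Bow,ITN}. So $T_{a,0}$ is mixing, and (b) follows from Lemmas \ref{LYN} and \ref{memory}.

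We check (d). Let $\eta$ be the radius of $U$. By induction $|\xi_n|\le1+\eta$, so
\[
|\xi_{n+1}'|\ge(a+u_n^1)|\xi_n'|-(1+\eta).
\]
With $B=(1+\eta)/(a-1-\eta)$, this implies $|\xi_{n+1}'|-B\ge(a+u_n^1)(|\xi_n'|-B)$. It is therefore enough to find a bounded $n_0$ such that $|\xi_{n_0}'|-B$ and $|\xi_2'|,\dots,|\xi_{n_0}'|$ are bounded below by a positive constant.

For zero fields and $\eta=0$ we have $B=1/(a-1)$, and
\[
\xi_2=1-a<0,\qquad \xi_2'=-1,\qquad \xi_3=1+a-a^2,\qquad \xi_3'=1-2a .
\]
If $a\ge1.55$, then $(2a-1)(a-1)>1.1$ and we take $n_0=3$. If $a\le1.55$, then $\xi_3>0$, and
\[
\xi_4=(a-1)^2(a+1)>0,\qquad \xi_4'=(a-1)(3a+1)>2 .
\]
In this case $|\xi_5'|=\xi_4+a\xi_4'>2\sqrt2$, while $B<1+\sqrt2$, and we take $n_0=5$. These finitely many strict inequalities persist, uniformly in $a$, for small fields and small $\eta$.
\end{proof}

In case (1), the disorder density may be concentrated on an arbitrarily short interval, and the functions $X_k$ and $\phi$ are arbitrary. Theorems \ref{strong} and \ref{weak} thus cover every mixing map as above, discontinuous or not, with any finite number of order parameters.

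\subsection{The law of large numbers for coupled tent maps}

We return to \eqref{model}. Its STO is \eqref{sto} with
\[
T_{a,u}(x)=1-a|x|+u,\qquad \phi(a,x)=a|x|,\qquad \tau=0 .
\]
Take $A$, $I$ and $U\subset\mathbb R$ as in Proposition \ref{examples}(2). For small $\delta$, the system \eqref{model} maps $I^N$ into itself.

Let $W$ be the $1$-Wasserstein distance between $\rho$ and the empirical distribution of $a_1,\dots,a_N$. If the slopes are the quantiles of $\rho$, then $W=O(1/N)$. If they are independent samples, the expectation of $W^2$ is $O(1/N)$. For a density $\varrho$ on $I^N$, extended by zero, put
\[
V(\varrho)=\frac1N\sum_{i=1}^N|\partial_i\varrho|(\mathbb R^N).
\]
This quantity is bounded independently of $N$ for products of densities of bounded variation, for instance for the uniform distribution.

\begin{theorem}\label{lln}
There is $c_0>0$, depending only on $A$ and $I$, such that under \eqref{small} the conclusions of Theorem \ref{weak} hold for the STO of \eqref{model}, together with the following. Let $h$ be the fixed point and let $\psi$ be Lipschitz. For $N\ge2$ and $a_1,\dots,a_N\in A$, put
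\[
Y(n)=\frac1N\sum_{i=1}^N\psi(a_i,x_i(n))-\langle\psi,h\rangle,\qquad E=(\log N)\big(N^{-1/2}+W\big).
\]
\begin{enumerate}
\item If $x(0)$ has a density $\varrho$ with $V(\varrho)\le B$, then $\mathbb E\,Y(n)^2\le CE^2$ for all $n\ge C\log N$.
\item For Lebesgue almost every $x(0)\in I^N$,
\[
\limsup_{n\to\infty}\frac1n\sum_{k<n}Y(k)^2\le CE^2 .
\]
\end{enumerate}
The constant $C$ does not depend on $N$ or on the slopes. It depends on $B$ only in (1).
\end{theorem}

\begin{proof}
By Lemma \ref{LYN}, the density of $x(n)$ satisfies $V\le C$ for all $n$ and $N$. Let $k=\lceil\log N/\log(1/\theta)\rceil$, so that $\theta^k\le1/N$.

\emph{Step 1: concentration, simultaneously for all fields.} Fix $n$ and write $x_i=x_i(n)$. For $\bu=(u_1,\dots,u_k)\in U^k$, put $S_{a,\bu}=T_{a,u_1}\circ\dots\circ T_{a,u_k}$ and
\[
R(a,\bu)=\int\psi(a,S_{a,\bu}y)g^\circ(y)\,dy,\qquad
Z_i(\bu)=\psi(a_i,S_{a_i,\bu}x_i)-R(a_i,\bu).
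\]
Let $Z(\bu)=\frac1N\sum_iZ_i(\bu)$. We claim that
\begin{equation}\label{unif}
\mathbb E\sup_{\bu\in U^k}Z(\bu)^2\le C(\log N)^2/N .
\end{equation}

Let $B_i$ be the $BV$ norm of the conditional density of $x_i$ given $x_1,\dots,x_{i-1}$. Taking marginals does not increase the variation in a remaining coordinate. Hence, by slicing, $\frac1N\sum_i\mathbb EB_i\le C$. By (b), for every $\bu$,
\[
\big|\mathbb E[Z_i(\bu)\mid x_1,\dots,x_{i-1}]\big|\le C\min\{1,\theta^kB_i\}.
\]
Subtracting these conditional expectations, we obtain $|Z(\bu)|\le|M(\bu)|+H$. Here $NM(\bu)$ is a sum of $N$ bounded martingale differences, and
\[
H=\frac CN\sum_i\min\{1,\theta^kB_i\}
\]
does not depend on $\bu$. Since $H$ is bounded, $\mathbb EH^2\le C\,\mathbb EH\le C/N$.

By Azuma's inequality, $\mathbb P(|M(\bu)|>t)\le2e^{-Nt^2/C}$ for each $\bu$. Thus for any finite set $\mathcal D\subset U^k$,
\[
\mathbb E\max_{\bu\in\mathcal D}M(\bu)^2\le C\log(2\#\mathcal D)/N .
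\]
Tent maps are continuous, so $Z$ is $C2^k$-Lipschitz in $\bu$ for the maximum norm. Take for $\mathcal D$ a grid of mesh $2^{-k}/N$. Then $\log\#\mathcal D\le C(\log N)^2$, and \eqref{unif} follows.

\emph{Step 2: the equation for the field.} Let $u(n)=\delta m_N(n)$. Because \eqref{unif} is uniform, we may insert the actual random fields $\bu=(u(n+k-1),\dots,u(n))$. For this choice $S_{a_i,\bu}x_i=x_i(n+k)$.

By \eqref{close} and (b), $R(\cdot,\bu)$ is $Ck$-Lipschitz, uniformly in $\bu$. Hence
\begin{align*}
\frac1N\sum_iR(a_i,\bu)&=\int R(a,\bu)\rho(a)\,da+O(kW)\\
&=F^\psi(u_1,\dots,u_k,u_*,u_*,\dots)+O(kW+\theta^k).
\end{align*}
Let $e_n=(\mathbb E|u(n)-u_*|^2)^{1/2}$. Combining this with \eqref{unif}, \eqref{mvt} and \eqref{decay}, we get for $n\ge k$
\begin{equation}\label{Y}
(\mathbb E\,Y(n)^2)^{1/2}\le CE+C\sum_{i<k}w_ie_{n-1-i}.
\end{equation}
For $\psi=\phi$ we have $u(n)-u_*=\delta Y(n)$, and the same argument with \eqref{lip} gives
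\[
e_n\le CE+|\delta|\sum_{i<k}w_ie_{n-1-i}.
\]
By \eqref{wt} and induction, $e_n\le4CE+|U|e^{-\gamma_1(n-k)}$ for all $n\ge0$. For $n\ge C\log N$ the last term is smaller than $N^{-1/2}$. Returning to \eqref{Y}, we obtain (1).

\emph{Step 3: almost every orbit.} Let $\mathbf L$ be the transfer operator of \eqref{model} and let $\varrho\in L^1(I^N)$ be a probability density. Approximate $\varrho$ by $BV$ densities and apply Lemma \ref{LYN}. It follows that the Ces\`aro means of $\mathbf L^n\varrho$ are relatively compact in $L^1$, and that their limit points are invariant densities with $V\le B_0$, where $B_0$ does not depend on $N$ or $\varrho$. By (1), $\mathbb E\,Y(0)^2\le CE^2$ under each of these invariant densities.

Let $X$ be the invariant set on which the $\limsup$ in (2) exceeds this bound. If $X$ had positive Lebesgue measure, we could take $\varrho=1_X/|X|$ and obtain such an invariant density carried by $X$. This contradicts Birkhoff's theorem.
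\end{proof}

\subsection{Tent maps outside the weak coupling regime}

For \eqref{model}, the criterion of Theorem \ref{strong} involves a single function, which does not depend on $\delta$. Let $h^0$ be the equilibrium for $\delta=0$. Let $\widehat K$ be computed at $u_*=0$, put $m_0=\langle\phi,h^0\rangle>0$, and let $\mathbb D$ be the open unit disc.

\begin{proposition}
For every nonzero $\delta<1/m_0$, the image of $h^0$ under $x\mapsto x/(1-\delta m_0)$ is an equilibrium of the thermodynamic limit of \eqref{model}. It is exponentially stable if $1/\delta\notin\widehat K(\overline{\mathbb D})$, and unstable if $1/\delta\in\widehat K(\mathbb D)$, in the sense of Theorem \ref{strong} on the rescaled interval. In particular it is stable for small $|\delta|$ and unstable for all sufficiently large negative $\delta$.
\end{proposition}

\begin{proof}
In the variable $y=(1-\delta m_0)x$, the limit system is \eqref{sto} with $\tau=-\delta m_0$. It has the fixed point $h^0$, with field $0$ and $\Delta=1-\delta\widehat K$. So Theorem \ref{strong} applies.

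The map $T_{a,u}$ is conjugate to $T_{a,0}$ by the dilation of ratio $1+u$. Hence $F(u,u,\dots)=(1+u)m_0$, and $\widehat K(1)=m_0\ne0=\widehat K(0)$. The function $\widehat K$ is thus nonconstant, and $\widehat K(\mathbb D)$ is a bounded open neighborhood of $0$. This gives the last claim.
\end{proof}

\subsection{The amount of disorder cannot be reduced in general}

We finally show that the logarithm in \eqref{small} is needed. Let $R(s)$ be the integral of a smooth function $\phi(x)$ against the invariant density of $x\mapsto1-s|x|$. We use the following case of a theorem of Baladi and Smania \cite{BS}, as stated in \cite[Section 4.1]{Bal14}.\footnote{The tent family is normalized there by a different affine change of coordinates, depending smoothly on $s$. This modifies the increments of $R$ only by $O(|t|)$.} If $s_0\in(\sqrt2,2)$ and the turning point is preperiodic but not periodic, then there are a smooth $\phi$, a constant $b>0$ and a sequence $t_k\downarrow0$ such that
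\begin{equation}\label{BSlow}
|R(s_0+t_k)-R(s_0)|\ge b\,t_k|\log t_k| .
\end{equation}

\begin{proposition}
Let $T_{a,u}(x)=1-(a+u)|x|$ and $\tau=0$, with $\phi$ as in \eqref{BSlow}. There are uniform densities $\rho_k$ with $\|\rho_k\|_{BV}\to\infty$, and couplings $\delta_k$ with $|\delta_k|\log(1+\|\rho_k\|_{BV})$ bounded, for which the STO has at least two fixed points.
\end{proposition}

\begin{proof}
By (b) and \eqref{close}, $|R(s)-R(s')|\le C(n|s-s'|+\theta^n)$ for every $n$. So $R$ has modulus of continuity $Ct|\log t|$ near $s_0$. Let $\sigma_k=\eta t_k$, and let $\bar R_k(s)$ be the mean of $R$ over $[s,s+\sigma_k]$. If $\eta$ is small and $k$ is large, \eqref{BSlow} gives
\[
|\bar R_k(s_0+t_k)-\bar R_k(s_0)|\ge\tfrac b2\,t_k|\log t_k| .
\]
Define
\[
\delta_k=\frac{t_k}{\bar R_k(s_0+t_k)-\bar R_k(s_0)},\qquad s_k=s_0-\delta_k\bar R_k(s_0),
\]
and let $\rho_k$ be uniform on $[s_k,s_k+\sigma_k]$. Then $|\delta_k|\le2/(b|\log t_k|)$ and $\|\rho_k\|_{BV}=1+2/\sigma_k$. Equation \eqref{fix} reads $u=\delta_k\bar R_k(s_k+u)$. It has the two solutions $s_0-s_k$ and $s_0-s_k+t_k$, both of which lie in $U$ for large $k$.
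\end{proof}

\appendix

\section{Lasota--Yorke inequality and loss of memory}

The two lemmas below are of a standard type, and we include proofs for completeness. For identical tent maps, estimates independent of $N$ go back to Keller \cite{K97}.

Let $\zeta=\sqrt2$ on $(-\frac14,\frac14)$ and $\zeta=1$ elsewhere. Put
\[
V_*(\varrho)=\frac1N\sum_i\int\zeta(x_i)\,d|\partial_i\varrho| ,
\]
so that $V\le V_*\le\sqrt2\,V$.

\begin{lemma}\label{LYN}
Given $a_->\sqrt2$ and $I$, there are $\eta>0$, $\theta_0<1$ and $C$ with the following property. Let $N\ge1$, $a_i\in[a_-,2]$ and $|b-1|,|\delta|\le\eta$. Then the transfer operator $\mathbf L$ of the map
\[
\mathbf T(x)_i=b-a_i|x_i|+\frac\delta N\sum_ja_j|x_j|
\]
satisfies $V_*(\mathbf L\varrho)\le\theta_0V_*(\varrho)+C\|\varrho\|_1$ for all $\varrho\in BV(\mathbb R^N)$ supported in $I^N$.
\end{lemma}

\begin{proof}
On each orthant $O$ the map is affine. Inverting its linear part, which is a rank one perturbation of a diagonal matrix, gives
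\[
|(D\mathbf T^{-1})_{ki}|\le a_k^{-1}\big(1_{k=i}+2|\delta|/N\big).
\]
Hence
\[
NV_*(\mathbf L\varrho)\le\sum_k\sum_O\frac1{a_k}\int\big(\zeta(\mathbf T(x)_k)+3|\delta|\big)\,d|\partial_k(1_O\varrho)| .
\]
Slice along lines parallel to the $k$-th axis. The measure $\sum_O|\partial_k(1_O\varrho)|$ is the restriction of $|\partial_k\varrho|$ to $\{x_k\ne0\}$, plus a measure on $\{x_k=0\}$. The density of the latter is the sum of the moduli of the two traces of $\varrho$. Its mass is therefore at most
\[
|\partial_k\varrho|\big(\{0<|x_k|<\tfrac14\}\big)+4\|\varrho\|_1 .
\]
If $|x_k|<\frac14$ and $\eta$ is small, then $\mathbf T(x)_k>\frac14$, so $\zeta(\mathbf T(x)_k)=1$. The total coefficient of $|\partial_k\varrho|$ is thus at most $2(1+3\eta)/a_-$ on $\{|x_k|<\frac14\}$, and at most $(\sqrt2+3\eta)/a_-$ elsewhere. Both are bounded by $\theta_0\zeta(x_k)$ with $\theta_0=\sqrt2(1+3\eta)/a_-$, which is less than $1$ for small $\eta$.
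\end{proof}

\begin{lemma}\label{memory}
Assume (a), and suppose that for some $\theta_0<1$ all compositions satisfy
\[
\|L_{a,u_{n-1}}\cdots L_{a,u_0}f\|_{BV}\le C\theta_0^n\|f\|_{BV}+C\|f\|_1 .
\]
If $T_{a,0}$ is mixing for all $a$ in a compact set $A_0\subset A$, then (b) holds for $a$ in a neighborhood of $A_0$ in $A$ and for fields in a small ball around $0$.
\end{lemma}

\begin{proof}
This is the argument of the appendix of \cite{CGT}. Fix $a_0\in A_0$ and $\eta>0$. The unit ball of $BV$ on $I$ is compact in $L^1$, and transfer operators do not increase the $L^1$ norm. So there is $n$ such that $\|L_{a_0,0}^nf\|_1\le\eta\|f\|_{BV}$ whenever $\int f=0$. By \eqref{close}, the same holds with $2\eta$ for all compositions of length $n$ with $a$ close to $a_0$ and small fields.

After $n'$ further steps, the $BV$ norm is at most $C'(\theta_0^{n'}+\eta)\|f\|_{BV}$, with $C'$ independent of $n$, $n'$ and $\eta$. This is at most $\frac12\|f\|_{BV}$ for suitable $\eta$ and $n'$. Iterating, and covering $A_0$ by finitely many neighborhoods, we obtain (b) when $\int f=0$. For general $f$, apply this to $f-g^\circ\int f$.
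\end{proof}

\begin{thebibliography}{99}
\bibitem{BK} W. Bahsoun, A. Korepanov, Statistical aspects of mean field coupled intermittent maps, arXiv:2303.05311.
\bibitem{BL} W. Bahsoun, C. Liverani, Mean field coupled dynamical systems: bifurcations and phase transitions, arXiv:2402.11076.
\bibitem{BLS} W. Bahsoun, C. Liverani, F. M. S\'elley, Globally coupled Anosov diffeomorphisms: statistical properties, \emph{Comm. Math. Phys.} 400 (2023).
\bibitem{Bal07} V. Baladi, On the susceptibility function of piecewise expanding interval maps, \emph{Comm. Math. Phys.} 275 (2007).
\bibitem{Bal14} V. Baladi, Linear response, or else, \emph{Proceedings of the ICM}, Seoul (2014), arXiv:1408.2937.
\bibitem{BS} V. Baladi, D. Smania, Linear response formula for piecewise expanding unimodal maps, \emph{Nonlinearity} 21 (2008); corrigendum, 25 (2012).
\bibitem{BKZ} J.-B. Bardet, G. Keller, R. Zweim\"uller, Stochastically stable globally coupled maps with bistable thermodynamic limit, \emph{Comm. Math. Phys.} 292 (2009).
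\bibitem{Bow} R. Bowen, Bernoulli maps of the interval, \emph{Israel J. Math.} 28 (1977).
\bibitem{Can} G. Canestrari, On linear response for discontinuous perturbations of smooth endomorphisms, arXiv:2411.16628.
\bibitem{CGT} R. Castorrini, S. Galatolo, M. Tanzi, The differential of self-consistent transfer operators and the local convergence to equilibrium of mean field strongly coupled dynamical systems, arXiv:2407.09314.
\bibitem{dLS} A. de Lima, D. Smania, Central limit theorem for the modulus of continuity of averages of observables on transversal families of piecewise expanding unimodal maps, \emph{J. Inst. Math. Jussieu} 17 (2018).
\bibitem{ETT} S. Ekstroem, M. Tanzi, G. Tenaglia, Uniformly expanding coupled maps: self-consistent transfer operators and propagation of chaos, arXiv:2209.13571.
\bibitem{EP} S. V. Ershov, A. B. Potapov, On mean field fluctuations in globally coupled maps, \emph{Physica D} 86 (1995).
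\bibitem{G} S. Galatolo, Self-consistent transfer operators: invariant measures, convergence to equilibrium, linear response and control of the statistical properties, \emph{Comm. Math. Phys.} 395 (2022).
\bibitem{ITN} S. Ito, S. Tanaka, H. Nakada, On unimodal linear transformations and chaos I, \emph{Tokyo J. Math.} 2 (1979).
\bibitem{Kan} K. Kaneko, Globally coupled chaos violates the law of large numbers but not the central-limit theorem, \emph{Phys. Rev. Lett.} 65 (1990).
\bibitem{K97} G. Keller, Mixing for finite systems of coupled tent maps, \emph{Proc. Steklov Inst. Math.} 216 (1997).
\bibitem{K00} G. Keller, An ergodic theoretic approach to mean field coupled maps, in \emph{Fractal Geometry and Stochastics II}, Birkh\"auser (2000).
\bibitem{LY} A. Lasota, J. A. Yorke, On the existence of invariant measures for piecewise monotonic transformations, \emph{Trans. Amer. Math. Soc.} 186 (1973).
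\bibitem{MPT} H. M. C. Maquera, T. Pereira, M. Tanzi, Selfconsistent transfer operators for heterogeneous coupled maps, arXiv:2511.16572.
\bibitem{NK} N. Nakagawa, T. S. Komatsu, Collective motion occurs inevitably in a class of populations of globally coupled chaotic elements, \emph{Phys. Rev. E} 57 (1998).
\bibitem{OSBA} E. Ott, P. So, E. Barreto, T. Antonsen, The onset of synchronization in systems of globally coupled chaotic and periodic oscillators, \emph{Physica D} 173 (2002).
\bibitem{PK} A. S. Pikovsky, J. Kurths, Do globally coupled maps really violate the law of large numbers?, \emph{Phys. Rev. Lett.} 72 (1994).
\bibitem{Sch11} D. Schnellmann, Typical points for one-parameter families of piecewise expanding maps of the interval, \emph{Discrete Contin. Dyn. Syst.} 31 (2011).
\bibitem{Sch15} D. Schnellmann, Law of iterated logarithm and invariance principle for one-parameter families of interval maps, \emph{Probab. Theory Related Fields} 162 (2015).
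\bibitem{Sel} F. M. S\'elley, A self-consistent dynamical system with multiple absolutely continuous invariant measures, arXiv:1909.04484.
\bibitem{ST} F. M. S\'elley, M. Tanzi, Linear response for a family of self-consistent transfer operators, \emph{Comm. Math. Phys.} 382 (2021).
\bibitem{SK} T. Shibata, K. Kaneko, Heterogeneity-induced order in globally coupled chaotic systems, \emph{Europhys. Lett.} 38 (1997).
\bibitem{Tan} M. Tanzi, Mean-field coupled systems and self-consistent transfer operators: a review, arXiv:2211.11245.
\bibitem{TKP} D. Topaj, W.-H. Kye, A. Pikovsky, Transition to coherence in populations of coupled chaotic oscillators: a linear response approach, \emph{Phys. Rev. Lett.} 87 (2001).
\bibitem{Tsu} M. Tsujii, A simple proof for monotonicity of entropy in the quadratic family, \emph{Ergodic Theory Dynam. Systems} 20 (2000).
\bibitem{W} C. L. Wormell, On convergence of linear response formulae in some piecewise hyperbolic maps, arXiv:2206.09292.
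\bibitem{WG18} C. L. Wormell, G. A. Gottwald, On the validity of linear response theory in high-dimensional deterministic dynamical systems, \emph{J. Stat. Phys.} 172 (2018).
\bibitem{WG19} C. L. Wormell, G. A. Gottwald, Linear response for macroscopic observables in high-dimensional systems, \emph{Chaos} 29 (2019), arXiv:1907.13490.
\end{thebibliography}

\end{document}
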